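\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{\mathbb L^p}
\newcommand{\Lq}{\mathbb L^{p'}}
\newcommand{\Pp}{\mathcal P_p(\mathbb R^d)}
\newcommand{\cH}{\mathcal H}
\newcommand{\law}{\mathcal L}

\title{A short proof of the comparison principle for unbounded solutions of Hamilton-Jacobi-Bellman equations on Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison principle of Bertucci and Lions for convex Hamilton-Jacobi equations on $\Pp$. It needs neither a variational principle on spaces of measures nor the stability of sub-solutions under minima. The source term is only continuous, and no growth condition is imposed on the sub-solution.
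\end{abstract}

\section{Introduction}

Bertucci and Lions \cite[Theorem 5.3]{BL} recently gave a comparison principle for unbounded viscosity solutions of the Hamilton-Jacobi-Bellman equation
\begin{equation}\label{hjb}
U(\mu)+\int_{\R^d}H(x,D_\mu U(\mu)(x))\,\mu(dx)=F(\mu)\quad\text{in }\Pp,
\end{equation}
where $H$ is convex in the gradient and $F$ is continuous. Their proof has three stages. They extend Stegall's lemma to Wasserstein spaces, to their products and to sets of couplings. They then show that the truncation $U\wedge A$ of a sub-solution is a sub-solution, by the argument they develop for the minimum of two sub-solutions. Finally they double the variables.

We show that the first two stages can be dropped. If $U$ is truncated by a smooth strictly increasing function, the sub-solution property follows from the chain rule. If one works with random variables, a classical variational principle provides all the extrema. When $F$ is uniformly continuous on bounded sets, the whole proof then consists of Lemma \ref{lem:trunc} and the few lines of Proposition \ref{prop:uc}.

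For a source term which is only continuous, the third stage has to be changed as well. The doubling of variables in \cite{BL} ends with $F(\mu)-F(\nu)\to0$ as $\mathcal W_p(\mu,\nu)\to0$, where $\mu$ and $\nu$ stay in a bounded but non-compact set. This does not follow from the continuity of $F$, and Section \ref{sec:ex} shows that the obstruction is real. We replace this stage by one local result, Lemma \ref{lem:contact}, in which all the points converge. This gives the full statement of \cite[Theorem 5.3]{BL}, without its two growth assumptions on the sub-solution.

Section \ref{sec:prel} contains the setting, Section \ref{sec:contact} the local result and Section \ref{sec:comp} the comparison principle.

\subsection*{Bibliographical comments}

The idea of truncating a sub-solution and taking a convex combination with a coercive one is due to Alvarez \cite{Alvarez}. The coercive sub-solution used below, and the way the monotonicity of $H$ along rays handles a smoothed truncation, come from \cite[Lemmas 5.1 and 5.2]{BL}. Our change is never to remove the smoothing.

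Perturbed optimization for Hamilton-Jacobi equations in Banach spaces goes back to Crandall and Lions \cite{CL}. We use the principle of Deville, Godefroy and Zizler, which was applied to such equations in \cite{DGZ,ElHaddad}. The lift to random variables is due to Lions, see \cite[Chapter 5]{CD}. It is avoided as far as possible in \cite{BL}, with a view to problems on random matrices (see \cite{BLS}), and we make no claim about those problems.

Section \ref{sec:contact} builds on the observation of Barron and Jensen \cite{BJ} that, for a convex Hamiltonian, a continuous sub-solution can also be tested from below, see also \cite{Ishii}. Corollary \ref{cor:BJ} is that property in our setting. The proof of Lemma \ref{lem:contact} combines the sup-convolution \cite{LL} with Danskin's way of differentiating a supremum \cite{Danskin}.

\subsection*{Notation}

We fix $p\in(1,\infty)$, with conjugate exponent $p'$. The space $\Pp$ consists of the probability measures with $M_p(\mu):=\int|x|^p\mu(dx)<\infty$ and carries the Wasserstein distance $\mathcal W_p$. On a fixed atomless probability space, $\Lp$ is the space of $p$-integrable $\R^d$-valued random variables and $\Lq$ is its dual, for the pairing $\langle Q,X\rangle=\mathbb E[Q\cdot X]$. Both norms are written $\|\cdot\|$, and $\law(X)$ is the law of $X$.

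For $w:\Lp\to\R$, we write $Q\in D^+w(X)$ if
\[
w(Y)\le w(X)+\langle Q,Y-X\rangle+o(\|Y-X\|)\quad\text{as }Y\to X,
\]
and we set $D^-w=-D^+(-w)$. A point of minimum is \emph{strong} if every minimizing sequence converges to it. We write u.s.c.\ and l.s.c.\ for upper and lower semicontinuous.

We set $\psi_n(X)=n\|X\|^p$. This function is $C^1$ on $\Lp$. Its derivative $D\psi_n(X)=np|X|^{p-2}X$ is uniformly continuous on bounded sets and has norm $np\|X\|^{p-1}$. In particular,
\begin{equation}\label{psi}
\psi_n(X_n)\to0\quad\Longrightarrow\quad\|X_n\|=o(n^{-1/p})\ \text{ and }\ \|D\psi_n(X_n)\|=o(n^{1/p}).
\end{equation}

\section{Setting and preliminary results}\label{sec:prel}

The standing assumptions are those of \cite[Section 5]{BL}. The function $H:\R^d\times\R^d\to\R$ is convex in its second variable and $F$ is continuous. There are $C>0$ and a concave modulus of continuity $\omega$ such that, for all $x,y,q\in\R^d$, $s\in[0,1]$ and $\mu\in\Pp$,
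\begin{gather}
|H(x,q)|\le C(1+|q|^{p'}),\qquad|H(x,q)-H(y,q)|\le\omega\big((1+|q|)|x-y|\big),\label{H1}\\
H(x,sq)\le H(x,q),\label{H2}\\
F(\mu)\ge-C\big(1+M_p(\mu)^{1/p}\big).\label{HF}
\end{gather}

Let $\gamma$ be a probability measure on $\R^d\times\R^d$ with first marginal $\mu\in\Pp$ and second marginal in $\mathcal P_{p'}(\R^d)$. We write $\gamma\in\partial^+U(\mu)$ if
\begin{equation}\label{superdiff}
U(\nu)\le U(\mu)+\int q\cdot(y-x)\,\Gamma(dx,dq,dy)+o(r)
\end{equation}
as $r:=(\int|y-x|^pd\Gamma)^{1/p}\to0$, uniformly over $\nu\in\Pp$ and over the couplings $\Gamma$ of $\gamma$ and $\nu$. The reverse inequality defines $\partial^-U(\mu)$.\footnote{The remainder is written $r\omega(r)$ in \cite{BL}. We read it as a condition near $r=0$, in agreement with \cite[Proposition 2.1]{BL}. If it were imposed for all $r$ with a concave $\omega$, then $\exp(M_p)$ would be a sub-solution of every equation. Imposing it for all $r$ with an $\omega$ of arbitrary growth gives our $\partial^+U$ whenever $U$ is bounded from above on bounded sets, and symmetrically for $\partial^-$.}

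\begin{definition}
A sub-solution of \eqref{hjb} is an u.s.c.\ function $U:\Pp\to\R$ such that $U(\mu)+\int H\,d\gamma\le F(\mu)$ whenever $\gamma\in\partial^+U(\mu)$. A super-solution is an l.s.c.\ function $V:\Pp\to\R$ such that $V(\mu)+\int H\,d\gamma\ge F(\mu)$ whenever $\gamma\in\partial^-V(\mu)$.
\end{definition}

Lower case letters denote lifts to $\Lp$, so that $u=U\circ\law$, $v=V\circ\law$ and $f=F\circ\law$. They inherit continuity and semicontinuity, because $\law$ is $1$-Lipschitz. The next fact is standard.

\begin{proposition}\label{prop:lift}
One has $Q\in D^\pm u(X)$ if and only if $\law(X,Q)\in\partial^\pm U(\law(X))$.
\end{proposition}

\begin{proof}
It suffices to treat $D^+$. For the ``if'' part, take $\Gamma=\law(X,Q,Y)$ in \eqref{superdiff}. Conversely, let $\Gamma$ be a coupling of $\law(X,Q)$ and $\nu$. Partition $\R^{2d}$ into countably many Borel sets $S_i$ of diameter at most $1/n$. Each event $\{(X,Q)\in S_i\}$ of positive probability is atomless, so it carries a random variable with conditional law $\Gamma(\,\cdot\mid S_i\times\R^d)$. Together these form a triple $(X_n,Q_n,Y_n)$ of law $\Gamma$ with $|(X_n,Q_n)-(X,Q)|\le1/n$ almost surely. Take $Y=Y_n$ in the definition of $D^+u(X)$ and let $n\to\infty$ to obtain \eqref{superdiff}.
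\end{proof}

Set $\cH(X,Q)=\mathbb E[H(X,Q)]$. The inequalities defining a sub-solution $U$ and a super-solution $V$ thus become
\begin{align}
u(X)+\cH(X,Q)&\le f(X)\quad\text{for }Q\in D^+u(X),\label{sub}\\
v(X)+\cH(X,Q)&\ge f(X)\quad\text{for }Q\in D^-v(X).\label{super}
\end{align}
We call $G:\Lp\times\Lq\to\R$ \emph{admissible} if it is convex in its second variable and
\begin{equation}\label{adm}
|G(X,Q)|\le C(1+\|Q\|^{p'}),\quad|G(X,Q)-G(Y,Q)|\le\omega\big((1+\|Q\|)\|X-Y\|\big).
\end{equation}
Such a function is continuous, since locally bounded convex functions are. By \eqref{H1} and the inequalities of Jensen and H\"older, $\cH$ is admissible, and so is $(X,Q)\mapsto\cH(X,-Q)$.

Apart from textbook facts, the only result we quote is the smooth variational principle of \cite{DGZ}.

\begin{theorem}\label{thm:DGZ}
Let $E$ be a Banach space which admits a Lipschitz, Fr\'echet differentiable function with non-empty bounded support. Let $S\subset E$ be closed and non-empty, $\Phi:S\to\R$ be l.s.c.\ and bounded from below, and $\delta>0$. Then there is a Fr\'echet differentiable $g:E\to\R$, with $|g|\le\delta$ and $\|Dg\|\le\delta$ on $E$, such that $\Phi+g$ has a strong minimum on $S$.
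\end{theorem}

It applies to $\Lp$ and to $\Lp\times\Lp$, as one sees by composing $\|X\|^p$ or $\|X\|^p+\|Y\|^p$ with a smooth cut-off. At the point of minimum one has $\Phi\le\inf_S\Phi+2\delta$.

\section{On sub-solutions touched from below for convex Hamiltonians}\label{sec:contact}

This section is devoted to the following lemma. It transfers a convex differential inequality from a function $w$ to any u.s.c.\ function which touches $w$ from below.

\begin{lemma}\label{lem:contact}
Let $G$ be admissible and let $w,c:\Lp\to\R$ be continuous, with
\begin{equation}\label{Gsub}
G(X,Q)\le c(X)\quad\text{for all }X\in\Lp,\ Q\in D^+w(X).
\end{equation}
Let $\varphi:\Lp\to\R$ be u.s.c.\ and assume that, on some ball centered at $X_0$, the function $w-\varphi$ has a strong minimum at $X_0$. Then there are $Y_n\to X_0$ and $P_n\in D^+\varphi(Y_n)$ such that
\[
\varphi(Y_n)\to\varphi(X_0)\quad\text{and}\quad\limsup_{n\to\infty}G(Y_n,P_n)\le c(X_0).
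\]
\end{lemma}

\begin{proof}
Shrink the ball to a closed ball $B$ on which $w$ is bounded. Set $\delta_n=e^{-n}$ and consider the l.s.c.\ function
\[
w_n(Z)=\sup_{X\in B}\{w(X)-\psi_n(X-Z)\}.
\]
Suppose that $Z_n\to X_0$ and that $X_n\in B$ attains the supremum defining $w_n(Z_n)$ up to $o(1)$. Then
\begin{equation}\label{near}
X_n\to X_0\quad\text{and}\quad\psi_n(X_n-Z_n)\to0.
\end{equation}
Indeed $\psi_n(X_n-Z_n)\le w(X_n)-w(Z_n)+o(1)$. The right-hand side is bounded, so $X_n\to X_0$, and it then tends to $0$ by continuity. In particular $w_n(X_0)\to w(X_0)$.

\medskip
\noindent\emph{Step 1: from $\varphi$ to $w_n$.} On $B\times B$ we have
\[
\Phi_n(Y,Z):=w_n(Z)+2\psi_n(Y-Z)-\varphi(Y)\ \ge\ (w-\varphi)(Y)+\psi_n(Y-Z),
\]
while $\Phi_n(X_0,X_0)\to(w-\varphi)(X_0)$. The point $(Y_n,Z_n)$ given by Theorem \ref{thm:DGZ} for $\Phi_n$ and $\delta_n$ therefore satisfies
\[
(w-\varphi)(Y_n)+\psi_n(Y_n-Z_n)\le(w-\varphi)(X_0)+o(1).
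\]
As the minimum is strong, $Y_n\to X_0$, $\varphi(Y_n)\to\varphi(X_0)$ and $\psi_n(Y_n-Z_n)\to0$. For large $n$ both points are interior to $B$. Minimality in each variable then gives
\[
P_n\in D^+\varphi(Y_n)\quad\text{and}\quad P_n'\in D^-w_n(Z_n),
\]
both within $\delta_n$ of $2D\psi_n(Y_n-Z_n)$. Let $h_n\in\Lp$ be a subgradient at $P_n$ of the continuous convex function $G(Y_n,\cdot)$, so that
\begin{equation}\label{subgrad}
G(Y_n,P_n)\le G(Y_n,Q)+\langle P_n-Q,h_n\rangle\quad\text{for all }Q\in\Lq.
\end{equation}
Letting $Q$ range over the unit ball around $P_n$, we see from \eqref{psi} and \eqref{adm} that $\|h_n\|$ grows at most polynomially in $n$. Hence $\delta_n\|h_n\|\to0$.

\medskip
\noindent\emph{Step 2: from $w_n$ to $w$, in the direction $h_n$.} Since $P_n'\in D^-w_n(Z_n)$ and $D\psi_n$ is uniformly continuous on bounded sets, we can choose $t_n\in(0,1)$ so small that $Z_n':=Z_n+t_nh_n$ is within $\delta_n$ of $Z_n$ and that, for all $X\in B$,
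\begin{align}
w_n(Z_n')-w_n(Z_n)&\ge t_n\langle P_n',h_n\rangle-t_n\delta_n,\label{a}\\
\psi_n(X-Z_n)-\psi_n(X-Z_n')&\le t_n\langle D\psi_n(X-Z_n'),h_n\rangle+t_n\delta_n.\label{b}
\end{align}
Apply Theorem \ref{thm:DGZ} to $\psi_n(\cdot-Z_n')-w$ on $B$, with $\delta=t_n\delta_n$. The resulting point $X_n$ attains the supremum defining $w_n(Z_n')$ up to $2t_n\delta_n$. It is also a competitor for $w_n(Z_n)$, so
\begin{equation}\label{c}
w_n(Z_n')-w_n(Z_n)\le\psi_n(X_n-Z_n)-\psi_n(X_n-Z_n')+2t_n\delta_n.
\end{equation}
By \eqref{near}, $X_n\to X_0$ and $\psi_n(X_n-Z_n')\to0$. Thus $X_n$ is interior to $B$ for large $n$, and there is $Q_n\in D^+w(X_n)$ within $\delta_n$ of $D\psi_n(X_n-Z_n')$. Chaining \eqref{a}, \eqref{c} and \eqref{b}, and dividing by $t_n$, we get
\[
\langle P_n-Q_n,h_n\rangle\le4\delta_n+3\delta_n\|h_n\|=o(1).
\]
Now \eqref{subgrad}, \eqref{adm} and \eqref{Gsub} yield
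\[
G(Y_n,P_n)\le G(Y_n,Q_n)+o(1)\le c(X_n)+\omega\big((1+\|Q_n\|)\|X_n-Y_n\|\big)+o(1).
\]
By \eqref{psi}, $\|Q_n\|=o(n^{1/p})$ and $\|X_n-Y_n\|=o(n^{-1/p})$. The right-hand side therefore tends to $c(X_0)$.
\end{proof}

\begin{corollary}\label{cor:BJ}
For $G$, $w$ and $c$ as in Lemma \ref{lem:contact}, one has $G(X_0,Q)\le c(X_0)$ for all $X_0\in\Lp$ and $Q\in D^-w(X_0)$.
\end{corollary}

\begin{proof}
For $\varepsilon>0$, the lemma applies to $\varphi(Y)=\langle Q,Y\rangle-\varepsilon\|Y-X_0\|$. Every element of $D^+\varphi(Y)$ is within $\varepsilon$ of $Q$. Let $\varepsilon\to0$ and use the continuity of $G$ at $(X_0,Q)$.
\end{proof}

\section{The comparison principle for unbounded solutions}\label{sec:comp}

\subsection{Main result}

We first modify $u$ so that its difference with $v$ is bounded from above, leaving some room for a perturbation. We then apply the previous section at a point of maximum. For $\theta\in(0,1)$, let
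\[
\beta_\theta(s)=-\log(e^{-s}+\theta).
\]
This function is smooth, with $0<\beta_\theta'<1$ and $\beta_\theta(s)\le\min(s,-\log\theta)$. Moreover $\beta_\theta(s)\to s$ as $\theta\to0$.

\begin{lemma}\label{lem:trunc}
There are $K,\lambda>0$ such that, for every sub-solution $U$ and every $\theta\in(0,1)$, the function
\[
u_\theta=(1-\theta)\beta_\theta(u)+\theta\phi,\qquad\text{where }\phi(X)=-K-\lambda\|X\|^p,
\]
satisfies
\[
u_\theta(X)+\theta+\cH(X,Q+\theta\xi)\le f(X)\quad\text{whenever }Q\in D^+u_\theta(X)\text{ and }\|\xi\|\le1.
\]
\end{lemma}

\begin{proof}
We have $\|D\phi(X)+\xi\|^{p'}\le(2p\lambda)^{p'}\|X\|^p+2^{p'}$. As $p'>1$, we can fix $\lambda>0$ with $C(2p\lambda)^{p'}\le\lambda/2$. For large $K$, \eqref{adm} and \eqref{HF} then give
\[
\phi(X)+1+\cH(X,D\phi(X)+\xi)\le-K+1+C(1+2^{p'})-\tfrac\lambda2\|X\|^p\le f(X).
\]
Let $Q\in D^+u_\theta(X)$. The inverse of $\beta_\theta$ is smooth and increasing on an open interval, so the chain rule gives
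\[
Q=(1-\theta)\beta_\theta'(u(X))R+\theta D\phi(X)\quad\text{for some }R\in D^+u(X).
\]
By convexity, \eqref{H2} and \eqref{sub},
\begin{align*}
\cH(X,Q+\theta\xi)&\le(1-\theta)\cH(X,R)+\theta\cH(X,D\phi(X)+\xi)\\
&\le f(X)-(1-\theta)u(X)-\theta\phi(X)-\theta.
\end{align*}
We conclude with $\beta_\theta(u)\le u$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $U$ be a continuous sub-solution and $V$ a super-solution of \eqref{hjb}. Assume that $V\ge-C'(1+M_p^{1/p})$ for some $C'>0$. Then $U\le V$.
\end{theorem}

\begin{proof}
Fix $\theta\in(0,1)$. The function $v-u_\theta$ is l.s.c., and it is bounded from below because $\beta_\theta$ is bounded from above and $p>1$. By Theorem \ref{thm:DGZ} there is a differentiable $g$, with $|g|\le\theta$ and $\|Dg\|\le\theta$, such that $v-w$ has a strong minimum at some $X_0$, where $w:=u_\theta-g$. The function $w$ is continuous, and Lemma \ref{lem:trunc} shows that
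\[
\cH(X,Q)\le c(X):=f(X)-w(X)
\]
for $Q\in D^+w(X)$. By Corollary \ref{cor:BJ}, the same inequality holds for $Q\in D^-w(X)$.

This says that $-w$ satisfies \eqref{Gsub} for $G(X,Q)=\cH(X,-Q)$. We may thus apply Lemma \ref{lem:contact} to $-w$ and $\varphi=-v$, whose difference is $v-w$. We obtain $Y_n\to X_0$ and $P_n$ with $-P_n\in D^-v(Y_n)$ and $v(Y_n)\to v(X_0)$. Using \eqref{super} for the first inequality below and the lemma for the second,
\[
f(X_0)-v(X_0)=\lim_{n\to\infty}\big(f(Y_n)-v(Y_n)\big)\le\limsup_{n\to\infty}\cH(Y_n,-P_n)\le f(X_0)-w(X_0).
\]
The minimum of $v-w$ is therefore non-negative, and $u_\theta-\theta\le v$ on $\Lp$. Letting $\theta\to0$ gives $u\le v$, that is $U\le V$.
\end{proof}

\subsection{Extensions and limits}

The proof of the comparison principle is complete. We add two comments on the continuity of $U$, which are not used above.

\subsubsection{Uniformly continuous source terms}

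With slightly more regularity on $F$, neither the continuity of $U$ nor Section \ref{sec:contact} is needed, and the usual doubling of variables \cite{CL} is enough.

\begin{proposition}\label{prop:uc}
If $F$ is uniformly continuous on bounded sets, then Theorem \ref{thm:main} holds for every u.s.c.\ sub-solution $U$.
\end{proposition}

\begin{proof}
The u.s.c.\ functions $u_\theta(X)-v(Y)-\psi_n(X-Y)$ are bounded from above and tend to $-\infty$ at infinity, uniformly in $n\in[1,\infty)$. Their suprema $m_n$ are non-increasing and at least $\sup(u_\theta-v)$, so they converge. Theorem \ref{thm:DGZ} with $\delta=1/n$ gives a bounded sequence $(X_n,Y_n)$ at which $m_n$ is attained up to $2/n$. It also gives $Q_n\in D^+u_\theta(X_n)$ and $P_n\in D^-v(Y_n)$, both within $1/n$ of $D\psi_n(X_n-Y_n)$. Moreover
\[
\tfrac12\psi_n(X_n-Y_n)\le m_{n/2}-m_n+2/n\to0.
\]
Once $2/n\le\theta$, Lemma \ref{lem:trunc} with $\theta\xi=P_n-Q_n$, together with \eqref{super}, yields
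\[
m_n-2/n\le u_\theta(X_n)-v(Y_n)\le f(X_n)-f(Y_n)+\omega\big((1+\|P_n\|)\|X_n-Y_n\|\big).
\]
The right-hand side tends to $0$ by \eqref{psi} and the assumption on $F$. Hence $u_\theta\le v$, and we let $\theta\to0$.
\end{proof}

\subsubsection{Discontinuous sub-solutions}\label{sec:ex}

If $F$ is only continuous, comparison can fail for an u.s.c.\ sub-solution. Take $d=p=2$ and $H(x,q)=q_1^2$. For $X=(X^1,X^2)$, set
\[
m(X)=\mathbb E[X^2],\qquad T(X)=\big\|(X^1-1/|m(X)|)_+\big\|,
\]
with $T(X)=0$ if $m(X)=0$. The function $T$ depends only on $\law(X)$ and satisfies $0\le T(X)\le\|X\|$. It is $1$-Lipschitz in $X^1$ and, by dominated convergence, continuous in $m$. It is thus the lift of a continuous function on $\mathcal P_2(\R^2)$. Let
\[
f=1-T,\qquad v=-T,\qquad u=-T+\mathbf 1_{\{m=0\}}.
\]

The function $u$ is u.s.c. If $Q\in D^+u(X)$, then $\|Q^1\|\le1$ when $m(X)\ne0$, and $Q^1=0$ when $m(X)=0$. Hence \eqref{sub} holds.

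For \eqref{super}, we must show that $\|Q^1\|\ge1$ for $Q\in D^-v(X)$. If $T(X)>0$, moving $X^1$ by a distance $t$ in the direction $(X^1-1/|m(X)|)_+$ lowers $v$ by $t$, which gives the bound. If $T(X)=0$, fix $t>0$, take events $A_k$ of probability $k^{-2}$ and let $h_k=(tk\mathbf 1_{A_k},k^{-1/2})$. Then $h_k\to0$ weakly, $\|h_k\|\to t$ and
\[
T(X+h_k)\ge t-\|X^1\mathbf 1_{A_k}\|-\frac1{k\,|m(X)+k^{-1/2}|}\longrightarrow t.
\]
As $t$ is arbitrarily small, $D^-v(X)$ is empty.

All the assumptions of \cite[Theorem 5.3]{BL} hold except the continuity of $U$, and yet $u(0)=1>0=v(0)$. Since $u\le1$, no truncation is involved. The continuity of $U$ must therefore be used in the comparison step itself. In our proof this happens when Lemma \ref{lem:contact} is applied to $-w$.

\end{document}
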